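# Slowest Mode and Effective Exponent in a Random Sequential Adsorption of Polymer Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the late-time kinetics of the random sequential adsorption (RSA) of self-avoiding chains of $N$ sites on a square lattice. We prove that $\theta_J-\theta(t)=\exp[-t/\tau-\Theta(\sqrt N)]$, with $\tau=2\cdot3^{N-2}$, from times far below $\tau$ onward. The effective exponent $y$, taken across the intermediate regime, is therefore of order $N^{-1/2}$. This establishes the limit $y\to0$ suggested by simulations and disproves the proposed law $y\propto1/N$. Up to times $\beta^N$ with $\beta<3/2$ the exponent is at most $N^{-1+o(1)}$, so no single power law describes the regime.

---

Random sequential adsorption is the standard model for the irreversible deposition of proteins, colloids and polymers [1]. Objects arrive at random, stick if they overlap nothing, and never move again. Several one-dimensional cases are solved exactly [2]. In two dimensions, simulations and hole-filling arguments lead to Feder's law [3],

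$$\theta(t)\approx\theta_J-c\,t^{-y},\tag{1}$$

where $\theta(t)$ is the coverage and $\theta_J$ its jamming limit. For objects with $d_f$ degrees of freedom one expects $y=1/d_f$ [4]. On a lattice the final approach is exponential [5].

Wang and Pandey [6] simulated self-avoiding chains and observed Eq. (1) for $1<t\ll\tau$, with $y\approx2/N$ for $N\le30$. They proposed $y\propto1/N$ by identifying $d_f\propto N$, and they fitted $\theta_J\propto N^{-0.1}$. Later simulations treated three planar lattices and favored a positive limit for $\theta_J$ [7]. The available results are numerical and concern short chains [8].

Here we give matching upper and lower bounds for the late kinetics of long chains. They show that the late stage is governed by the perimeter $\sqrt N$ of a compact pore.

We consider an $L\times L$ periodic square lattice with $L\ge20N$. A *walk* is always oriented and self-avoiding, and an $N$-walk has $N$ sites. A *chain* is a deposited $N$-walk, and an *obstacle* is an occupied site. As in Ref. [6], each site launches one non-reversal trajectory per unit time, which is accepted if it is self-avoiding and vacant. We use continuous time, so each $N$-walk is attempted independently at rate $1/(2\tau)$, where $\tau=2\cdot3^{N-2}$.

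The deficit $\Delta(t)=\theta_J-\theta(t)$ is the probability that the origin is covered after time $t$. Distances are in the maximum norm, and two sites *touch* if they are at distance 1. Let $\Lambda$ be the square of radius $4N$ about the origin, and $Z$ the current number of vacant $N$-walks starting in $\Lambda$. Given the past, a chain deposited with its start in $\Lambda$ is uniform among these. Throughout, $N$ is large, and $c,C>0$ denote constants independent of $N$, $L$ and $t$.

We use three known results on walks.

(a) Let $c_n$ count the $n$-step walks from the origin. Let $b_n$ count the bridges, whose first site is strictly leftmost and whose last site is rightmost. With $\mu<3$ the connective constant,

$$\mu^n\le c_n\le\mu^ne^{\phi(n)},\qquad b_n\ge\mu^ne^{-\phi(n)}.\tag{2}$$

This holds with $\phi(n)=C\sqrt n$ [9]. Lu [10] recently obtained $\phi(n)=\exp(C\sqrt{\ln n})$, which we need only for Eq. (6).

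(b) Call the step sequences

$$\uparrow\uparrow\rightarrow\rightarrow\rightarrow\downarrow\downarrow\leftarrow\leftarrow\downarrow\qquad\text{and}\qquad\uparrow\uparrow\rightarrow\downarrow\rightarrow\uparrow\rightarrow\downarrow\downarrow\leftarrow\leftarrow\downarrow$$

an *empty* and a *full pocket*. Both cover the border of a $4\times3$ block. The first seals off the two inner sites, and the second visits them. Pockets never share a step, since $\uparrow\uparrow$ occurs only at their start and both end in $\downarrow$. They can therefore be filled or emptied independently. Kesten's pattern theorem [11] gives $\kappa_0>0$ and $\zeta\in(1/\mu,1)$ such that at most $C\zeta^{-n}$ of the $n$-step walks from the origin have $\kappa_0n$ or fewer full pockets.

(c) For even $R$, let $W_R=\sum_P\zeta^{|P|}$, summed over the self-avoiding polygons in an $R\times R$ block of sites that contain the middle edge of each side. Then $\limsup_RW_R=\infty$ [12].

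The kinetics has three regimes. At short times $\theta(t)\le Nc_{N-1}t/(2\tau)$, so $\theta(1)$ is exponentially small. With Eq. (12) below, this gives $\Delta(1)\ge c/\sqrt N$.

For the late stage, note that a site covered after time $t$ lies on a vacant $N$-walk at time $t$. The two orientations of this walk are attempted at total rate $1/\tau$. Hence $d\theta/dt\ge\Delta/\tau$, and $e^{t/\tau}\Delta(t)$ is nonincreasing. Our main result is

$$\boxed{\;e^{-C\sqrt N}\le e^{t/\tau}\,[\theta_J-\theta(t)]\le e^{-c\sqrt N}\quad\text{for }t\ge\tau e^{-c\sqrt N}.\;}\tag{3}$$

The lower bound holds for all $t\ge0$.

In the intermediate regime, define the effective exponent as the mean slope on a log-log plot,

$$y(T)=\frac{\ln[\Delta(1)/\Delta(T)]}{\ln T}.\tag{4}$$

Equation (3) gives

$$\frac{c}{\sqrt N}\le y(T)\le\frac{C}{\sqrt N}\qquad\text{for }\tau e^{-c\sqrt N}\le T\le\tau.\tag{5}$$

This range includes times $T\ll\tau$, where the exponential cutoff is negligible. For each fixed $1<\beta<3/2$ we also prove

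$$\Delta(\beta^N)\ge\exp(-N^{o(1)}),\qquad\text{so that}\qquad y(\beta^N)\le N^{-1+o(1)}.\tag{6}$$

If $\Delta(t)$ followed one power law throughout the regime, even up to constant factors, the exponents in Eqs. (5) and (6) would differ by $O(1/N)$. Thus it does not.

We first derive the lower bounds, by letting an early chain seal a pore. Take a family of polygons of length at most $N/2$, lying within distance $N$ of the origin. Traverse one of them so as to finish at a rightmost site, and continue with a bridge to make an $N$-walk. The first $N$-walk attempted from $\Lambda$ is uniform among $|\Lambda|c_{N-1}$ possibilities. By Eq. (2), it has the form just described with probability at least

$$N^{-4}e^{-2\phi(N)}\sum_P\mu^{-|P|}.\tag{7}$$

It is then accepted, because all earlier chains stay at distance at least $3N$ from the origin.

For Eq. (3) we use a frozen zigzag region, of the kind familiar from fully packed loops [13]. For a site $(X,Y)$ put $\sigma=X-Y$ and $\rho=X+Y$, and let $n=\lfloor\sqrt N/2\rfloor$. For $0\le j<2n$, strand $j$ is the zigzag on the diagonals $\sigma=2j,2j+1$. It runs through $\rho=0,\dots,2n-1$ for even $j$, and through $\rho=2n,\dots,1$ for odd $j$. The strands join into a path of $4n^2$ sites. Prolong it backwards along the negative $X$ axis to $N$ sites. These sites form the pore.

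No other path covers this pore. Its two ends have only one neighbor each in the pore, so the degree of every site in a covering path is prescribed. Edges join only consecutive diagonals, so the degrees determine recursively how many edges are used between each pair of diagonals. Every covering path therefore uses all the edges between diagonals $2j$ and $2j+1$, and one edge between $2j+1$ and $2j+2$. That edge must join the unique strand ends on those diagonals.

One polygon of length $O(\sqrt N)$ contains all outside neighbors of the pore. It zigzags along $\sigma=-1,-2$ and along $\sigma=4n,4n+1$, and passes around the tail. For $0\le\sigma<4n$ it follows the periodic profiles $\rho=2n,2n+1,2n+2,2n+1,\dots$ and $\rho=-2,-1,0,-1,\dots$. By Eq. (7) the pore is sealed with probability at least $e^{-C\sqrt N}$. It then waits an exponential time of mean $\tau$ to be filled. This proves the lower bound in Eq. (3).

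For Eq. (6) we need a more probable wall. Fix a small $\epsilon$ and put $r=\lfloor\epsilon\sqrt N\rfloor$. Stop a walk of $(r+1)^2$ steps when its width or height first equals $r$. It then contains a piece that crosses a strip of width $r$, meets the two bounding lines only at its ends, and has transverse extent at most $r$. Bound the two remaining portions by Eq. (2). It follows that these pieces, weighted by $\mu^{-\text{length}}$, have total weight at least $\exp(-N^{o(1)})$. The same holds after fixing their displacement.

Following Hammersley [14], repeat a piece periodically and cut out one period, starting at a point that is extreme perpendicular to the displacement. The result lies on one side of the line through its ends. Two such walks on opposite sides, moved one step apart, close into a polygon. The construction is at most polynomially many-to-one. We thus obtain polygons of total weight at least $\exp(-N^{o(1)})$ that share a bounding box, whose longer side lies in $[r,5r]$, and share one edge on each side of that box.

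Mirror images of the box fit together with these edges facing each other. Make a row of $O(1/\epsilon)$ boxes placed lengthwise. Hang a similar column below its last box, again with facing edges. Reflect at the two free ends to get a ring, and choose a polygon independently in each box. Two facing edges can be exchanged for the two edges that connect them. Doing so at all joints but one gives a single polygon of length $O(\epsilon N)$.

With a suitable number of boxes, this polygon seals a pore of $A\le(1+C\epsilon)N$ sites that contains a square of side $\lceil\sqrt N\rceil$. By Eq. (7), such a pore forms with probability at least $\exp(-N^{o(1)})$. It holds at most $A^22^A$ walks, because the ends and the vertical edges determine the horizontal edges by parity. If $2^{1+C\epsilon}\beta<3$, then with probability tending to 1 it receives its first chain after time $\beta^N$. Averaging over the $O(N)$ sites inside the ring gives Eq. (6).

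We now turn to the upper bound in Eq. (3). A walk that is still vacant at a late time has few vacant alternatives. We show that the earlier chains almost always leave it $e^{c\sqrt N}$ of them.

The argument uses the usual local moves of a lattice walk [15]. To *push* an edge is to replace it by the other three sides of a unit square. The *cross* of a site consists of the site and its four neighbors. A site is *clear* if its cross is vacant.

Suppose a walk meets the cross of $z=(0,0)$ but misses that of $(1,0)$. If an end of the walk is adjacent to $z$, append $z$. Otherwise a visit to $(0,\pm1)$ uses the edge to $(-1,\pm1)$, and a visit to $(-1,0)$ uses a vertical edge. Reflect so that this vertical edge leads to $(-1,1)$ or, if $(-1,0)$ is not visited, so that $(0,1)$ is visited. If both $(-1,0)$ and $(0,1)$ are visited, replace the corner $(-1,1)$ by $z$. If only one is visited, push its edge to $(-1,1)$ so that it passes through $z$.

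The walk now contains $z$ and is no shorter. Its new sites lie in the cross of $z$ and touch the old walk. Repeating the move *drags* a walk along any path of clear sites.

We fix a large even $R$ and, afterwards, a small $\eta>0$. Put

$$g=\lfloor N^{1/20}\rfloor,\qquad h=g^3,\qquad u=\lfloor g/R\rfloor,\qquad t_*=2\tau e^{-\eta\sqrt N}.$$

The constants $k_1,k_2,K_1,K_2$ below depend on neither $R$ nor $\eta$. Suppose a vacant $N$-walk $\gamma$ passes through the origin at time $t_*$. We show in six steps that this has probability at most $e^{-c\sqrt N}$, discarding events of that probability as we go.

*(1) The walk has few alternatives.* If more than $e^{2\eta\sqrt N}$ vacant $N$-walks start at a given site at time $t_*$, the same was true at all earlier times. The site survives this with probability at most $\exp(-e^{\eta\sqrt N})$. We may therefore assume $Z\le e^{3\eta\sqrt N}$.

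A walk with between $N$ and $2N$ sites is determined by its length and its first and last $N$ sites. So $\Lambda$ contains at most

$$2Ne^{6\eta\sqrt N}\tag{8}$$

such vacant walks.

Call a clear site *loose* if $\gamma$ meets its cross but misses the cross of one of its neighbors. Moves at $k$ well-separated loose sites give $2^k$ walks. By Eq. (8), there are at most $K_1\eta\sqrt N$ loose sites.

A *bay* is a vacant $3\times3$ square lined with obstacles on three sides. Number its rows 123, 456, 789, with 123 on the open side. A walk that meets a bay and does not end there makes exactly one excursion into it, since there are only three entrance edges. Up to symmetry, this excursion can be replaced by either of 14789632 and 14789652, or by either of 147896523 and 125478963, without loss of length.

Let $v_1,\dots,v_m$ be clear sites of $\gamma$ more than $30g$ apart. Call a bay *near* if a clear path of at most $10g$ steps joins its center to some $v_k$. There are at most $K_1\eta\sqrt N$ near bays. Indeed, dragging $\gamma$ out and back along these paths brings it into any $k=O(\sqrt N)$ disjoint near bays, adding $o(N)$ sites. It never leaves a bay once entered, since a move removes only one non-terminal site, and such a site has a neighbor on the walk inside the bay. This gives $2^{k-2}$ walks, and Eq. (8) applies.

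*(2) Narrow channels are rare.* A *channel* is a $4h\times h$ rectangle $Q$, in either orientation, with sites $a,a'$ on its two long sides. It is *open* if a vacant path in $Q$ joins them.

The sites $a,a'$ divide the border of $Q$ into a left and a right arc. Since $|Q|=o(N)$, every maximal piece of a chain in $Q$ reaches the border. In an open channel it reaches only one arc, and we color it left or right accordingly. If opposite colors touch, the channel is closed.

Put $w=100R$. A *patch* is a square of side $2w$ with corners in $w\mathbb Z^2$, with the four corner sites removed. We count only patches in $Q$ at distance at least 3 from its border. A patch is *pinched* if it contains both colors. An open channel is *narrow* if it has at least $g$ pinched patches. We claim that, except with probability $e^{-\sqrt N}$, $\Lambda$ does not contain $\lceil\sqrt N\rceil$ disjoint narrow channels at time $t_*$.

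Fix that many disjoint channels, and one of the nine classes of patches modulo $3w$. Consider a state in which all these channels are open. Let $n_\dagger$ count the vacant $N$-walks that would close one of them. Let $n_j$ count the other vacant $N$-walks that would newly pinch exactly $j$ patches of the class. We show that

$$n_j\le Ce^{-cj}n_\dagger\qquad(j\ge1).\tag{9}$$

In a patch newly pinched by $\omega$, one color, say left, occurs only on $\omega$. A patch is the union of the crosses of the interior sites of its square. Drag the left part of $\omega$ along such sites toward a right site, stopping as soon as the colors touch. Each added site is available: it is not an older left obstacle, and it is not right, because it touches a left site. This operation adds at most $C_0=C_0(R)$ sites. The touching pairs reveal which patches were treated, so each treatment can be undone in boundedly many ways.

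For large $j$, put $i=\lfloor\epsilon j\rfloor\ge1$ with $\epsilon$ small. At least $j/2$ of the patches are at distance more than 2 from the last $C_0i$ sites of $\omega$. Treat any $i$ of these, and keep the first $N$ sites. The resulting walk closes a channel. Indeed, the touching sites survive, and each is still joined to its border arc, since an $N$-walk must leave $Q$. The deleted steps have at most $C^i$ possibilities. Hence $n_j\binom{\lceil j/2\rceil}{i}\le C^in_\dagger$, which gives $n_j\le2^{-i}n_\dagger$ for small $\epsilon$.

For bounded $j$, treat one patch to get a walk $\omega^+$. Choose a touching pair $p,q$ of opposite colors, taking nearest neighbors if possible. Suppose some $N$ consecutive sites of $\omega^+$ include those of $p,q$ that lie on $\omega^+$. They form a closing walk, and each closing walk arises boundedly often in this way.

Otherwise $\omega^+$ has more than $N$ sites from $p$ to $q$. This part closes into a vacant polygon, either directly or through a common neighbor of $p$ and $q$. Such a neighbor is unused, by the choice of the pair. At least $N/2$ of the $N$-walks along the polygon contain its whole piece in $Q$ through $p$ and $q$, and so are closing. Each closing walk lies on boundedly many such polygons, and each polygon comes from $O(N)$ walks $\omega$. This completes Eq. (9).

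Choose $\lambda>1$ so close to 1 that Eq. (9) gives $\sum_j(\lambda^j-1)n_j\le n_\dagger$. If $J$ counts the pinched patches of the class, then $\lambda^J\mathbf 1\{\text{all channels open}\}$ is a supermartingale starting at 1. The fixed channels are therefore all narrow with probability at most $9\lambda^{-g\sqrt N/9}$. There are only $N^{O(\sqrt N)}$ families of channels, so the claim follows.

*(3) The walk runs along long walls.* Tile the lattice with $R\times R$ *cells*. A cell is *free* if it and the eight cells around it are vacant. Consider the side-connected components of the free cells met by $\gamma$. Let $G$ be the union of those of diameter at least $g$.

Let $v\in\gamma$ be more than $10h$ from all loose sites and narrow channels. We show that $G$ comes within $3h$ of $v$. After a rotation, a piece $\alpha$ of $\gamma$ crosses $v+[-h,h]\times[0,h]$ from bottom to top, meeting these rows only at its ends. It makes $Q=v+[-2h,2h]\times[0,h]$ an open channel, whose colors are the two sides of $\alpha$. This channel is not narrow. Hence some horizontal band of height $10g$, away from the top and bottom, meets no pinched patch. In this band opposite colors are more than $w/2$ apart.

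Take three rows of cells in the middle of the band. Color each lattice column of this strip by the obstacles it contains, counting the two extreme columns as left and right. Between some left column and some right column lies a vacant rectangle of width at least $w/2-2$. The piece $\alpha$ separates its ends and so meets it. It also meets it away from the corners: a crossing path need use a corner only next to an obstacle, and from there $\alpha$ must continue inside the rectangle.

Thus $\gamma$ meets the cross of an interior site of the rectangle, and all these sites are clear. Let $\mathcal C$ be the component of free cells running along the middle row. As there are no loose sites nearby, $\gamma$ meets every cell reached along $\mathcal C$ within distance $5h$ of $v$.

It remains to check that $\mathcal C$ has diameter at least $g$. Suppose not. Then both ends of the rectangle contain obstacles. Also $\mathcal C$ has no holes, since every non-free cell is joined along a chain to distant non-free cells. The non-free cells bordering $\mathcal C$ therefore form one circuit. Obstacles that make consecutive cells non-free are within $4R$ of each other, so they all have the same color. But the two ends of the rectangle supply both colors, a contradiction.

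The walk $\gamma$ meets at least $N/h^2$ squares of an $h\times h$ tiling, and steps (1) and (2) exclude only $O(\sqrt N)$ of them. So $G$ meets at least $cN/h^2$ such squares. Subdivide the tiling into $g\times g$ squares, and consider the set of small squares meeting $G$.

If this set fills half of the large squares that it meets, it has at least $cN/g^2$ members. Otherwise it has at least $cN/h^2$ boundary edges. By the isoperimetric inequality, it has at least $c\sqrt N/g$ boundary edges in both cases. Near each of these passes a boundary curve of $G$ that surrounds either a component of $G$ or a whole $g\times g$ square.

We can therefore choose

$$m=\lfloor k_1\sqrt N/g\rfloor$$

*stretches*, each consisting of $u$ consecutive cell sides on the boundary of $G$, pairwise at least $100g$ apart. The cells of $G$ along stretch $k$, corner cells included, form a connected set $U_k$ of between $u/4$ and $2u$ cells. Choose $v_k\in\gamma\cap U_k$.

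If a side of a stretch faces a free cell, there is a loose site in one of its two cells. For small $\eta$, at least half of the $um$ sides thus face non-free cells. Among the cells of $G$ behind these sides, select at least $2k_2um$ that are pairwise $20R$ apart.

*(4) Many walls admit a bay.* Put the origin of coordinates at a central site of a selected cell. The largest vacant diamond $|X|+|Y|<r$ has $R\le r\le5R$, and its rim $|X|+|Y|=r$ contains an obstacle. An off-axis rim obstacle that is not a chain end has both its edges pointing outward.

Suppose such obstacles fill the off-axis sites of one side of the rim. They then form a *staircase*. It contains at least $R/3$ disjoint unit squares, each with three corners consecutive on a chain and the fourth vacant.

For $n$ prescribed disjoint squares with prescribed vacant corners, this has probability at most $2^{-n}$. To see it, give each square weight 1 until a chain first meets it. Its weight then becomes 2 if that chain passes as prescribed, and 0 otherwise. A walk that multiplies the product of the weights by $2^k$ yields, by flipping corners, $2^k-1$ vacant walks that make it zero. Different walks yield different ones. So the product is a supermartingale.

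Summing over the stretches and cells, the probability that $k_2um$ selected cells have staircases is at most

$$(N^316^u)^m\,(20R\,2^{-R/3})^{k_2um}\le e^{-um}$$

for large $R$. We may thus assume that at least $k_2um$ selected cells have none. We call them *bases*.

At a base, some chain can grow a finger into the diamond without giving up any site. Up to symmetry, there is a rim obstacle $(X,Y)$ with $0\le X\le Y$ of one of three kinds.

- It is a chain end. Append $(X,Y-1)$, $(X,Y-2)$, $(X,Y-3)$, $(X+1,Y-3)$, and use the last edge.
- It is $(0,r)$, and no off-axis rim site is occupied. Use a horizontal chain edge at this site.
- It is off-axis, and a neighboring off-axis rim site is vacant. If that site is $(X+1,Y-1)$, use the edge to $(X+1,Y)$. If it is $(X-1,Y+1)$, push the edge to $(X,Y+1)$ once to the left, and use the new edge to $(X-1,Y)$.

Push the chosen edge down twenty times. Push the two side edges of the tip outward, two and three times respectively. Push the bottom edges at the two ends of the resulting bar down three times each. This *graft* adds an even number of sites, at most 66, and creates a bay. A clear path leads from the bay straight down to the axis, and then to the center of the cell. The bay is therefore near in the sense of step (1).

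The finger can instead be continued along this route until it is 20 sites from $U_k$. It can then be led along the outside of $U_k$ to face the middle edge of a cell side. There is room, because $U_k$ is at distance at least $R$ from all obstacles.

In general, a *dock* of a walk is a connected set of between $u/4$ and $2u$ cells, together with such a finger of $O(R)$ sites. The set and the finger must be vacant, and disjoint from each other and from the walk. Vacancy only decreases. So each chain, when it was deposited, had a dock at every stretch where it has a base.

*(5) The chains have spare length.* A graft must be compensated by shortening the chain elsewhere. Suppose a walk has $S$ pockets, of which $F$ are full. Put $\kappa=\kappa_0/200$, and call the walk *$j$-poor* if $F<\max(\kappa uj,S/100)$. We claim that in any state, for $1\le j\le m$,

$$\#\{\text{vacant }j\text{-poor }N\text{-walks with }j\text{ docks}\}\le e^{-cuj}Z.\tag{10}$$

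Here the docks are at least $g$ apart and within $2N$ of the origin.

First suppose $S\ge100\kappa uj$, so that $F<S/100$. Put $f=\lfloor\kappa uj\rfloor$, and group the walks by the result of emptying all their pockets. A group has at most $\binom SF$ members. It has $\binom S{F+f}\ge49^f\binom SF$ vacant versions with $N+2f$ sites. There are at most $9^fZ$ such longer walks in all. This case thus contributes at most $(9/49)^fZ$.

Now suppose $S<100\kappa uj$. At least $j'=\lceil j/2\rceil$ docks are attached to the same half of the walk. Their cells and fingers can be specified in at most $(N^3e^{Cu})^{j'}$ ways, with $C$ independent of $R$. Fix them.

As in Ref. [12], put a polygon from (c) in every cell of these docks. Merge the polygons along fixed spanning trees and join them to the fingers. This adds $\ell$ sites, where $uj/2\le\ell=O(\sqrt N)$. Delete $\ell$ sites from the end in the other half.

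The result is counted by $Z$, and it determines the polygons. The deleted piece has at most $\kappa_0\ell$ full pockets, so by (b) it has at most $C\zeta^{-\ell}$ possibilities. Summing with weight $\zeta^\ell$ bounds the number of original walks by $C\zeta^{-O(Rj')}W_R^{-uj'/4}Z$. Choosing $R$ with $W_R$ large proves Eq. (10).

We now repeat the following operation. If a chain has bases in exactly $j\ge1$ of the remaining stretches and is $j$-poor, delete those stretches. The chains used are distinct. At most $|\Lambda|$ chains start in $\Lambda$, each uniform given the past. By Eq. (10), the probability of deleting $n$ stretches in all is at most $(2|\Lambda|e^{-cu})^n$.

We may therefore assume $n<k_2m/2$. Then at least $k_2um/2$ bases remain, and a chain with bases in exactly $j\ge1$ remaining stretches is not $j$-poor.

*(6) Grafting does not lower the probability of a history.* A history is the list of chains deposited up to $t_*$, with their times. If it has $n$ chains, its probability density is

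$$(2\tau)^{-n}\exp\Big[-\frac1{2\tau}\int_0^{t_*}M(t)\,dt\Big],\tag{11}$$

where $M(t)$ counts all vacant $N$-walks.

Fix a small $\delta\le\kappa/66$. For each history not yet discarded, make the choices above by a fixed rule. If stretch $k$ has $n_k$ remaining bases, graft at any $\lfloor\delta n_k\rfloor$ of them. The number of grafts is $i\ge\delta k_2um/3$, and there are at least $\delta^{-i}$ ways to choose them. Let $B$ be the set of these histories with given values of $i$ and $v_1,\dots,v_m$.

A chain with bases in $j$ stretches gains $2f$ sites, where $f\le33\delta uj\le F/2$. Restore its length by emptying $f$ full pockets, as in Kesten's exchange of patterns [11]. The edges carrying the grafts are unaffected, since the inner sites of a full pocket have no vacant neighbor.

Keep all deposition times. The added sites were vacant up to $t_*$, so the new history is valid. The released sites are sealed and lie on no vacant $N$-walk. Hence $M(t)$ does not increase at any time, and the density (11) does not decrease.

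For each choice of grafts, share the density of the old history equally among the $\prod\binom Ff$ choices of pockets, the product being over chains. We bound what one new history receives. Take $\eta$ so small that $K_1\eta\sqrt N\le i$. Each near bay of the new history either was a near bay before or touches a graft. There are thus $O(i)$ of them, and the grafts can be identified in $e^{O(i)}$ ways.

Removing the grafts reveals $f$, $F$ and $S$ for each chain. Its emptied pockets can then be chosen in

$$\binom{S-F+f}{f}\le200^f\binom Ff$$

ways, where we used $F\ge S/100$ and $f\le F/2$. Since $\sum f\le33i$, each new history receives at most $K_2^i$ times its own density, with $K_2$ independent of $\delta$. Summing over histories gives

$$\delta^{-i}\,\mathrm{Prob}(B)\le K_2^i.$$

Choose $\delta\le1/(2K_2)$. Then $\mathrm{Prob}(B)\le2^{-i}\le e^{-c\sqrt N}$. There are only $N^{O(m)}=e^{o(\sqrt N)}$ choices of $i$ and the $v_k$. We conclude that $\Delta(t_*)\le e^{-c\sqrt N}$. The monotonicity of $e^{t/\tau}\Delta(t)$ completes the proof of Eq. (3).

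Finally we consider the jamming coverage. Put $k=\lceil\sqrt N\rceil$. At jamming every $k\times k$ square contains an obstacle, whose chain has at least $k$ sites in the concentric $3k\times3k$ square. Therefore

$$\theta_J\ge\frac1{9\lceil\sqrt N\rceil}.\tag{12}$$

Any law $\theta_J\propto N^{-x}$ must have $x\le1/2$. Our argument does not decide whether $\theta_J$ tends to zero [6] or to a positive limit [7], and Eqs. (3), (5) and (6) hold in either case. They are asymptotic statements, and do not conflict with the fit $y\approx2/N$ for $N\le30$.

---

[1] J. W. Evans, Rev. Mod. Phys. **65**, 1281 (1993).

[2] P. J. Flory, J. Am. Chem. Soc. **61**, 1518 (1939); A. Rényi, Publ. Math. Inst. Hung. Acad. Sci. **3**, 109 (1958).

[3] J. Feder, J. Theor. Biol. **87**, 237 (1980); Y. Pomeau, J. Phys. A **13**, L193 (1980); R. H. Swendsen, Phys. Rev. A **24**, 504 (1981).

[4] P. Viot and G. Tarjus, Europhys. Lett. **13**, 295 (1990).

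[5] M. C. Bartelt and V. Privman, Phys. Rev. A **44**, R2227 (1991).

[6] J.-S. Wang and R. B. Pandey, Phys. Rev. Lett. **77**, 1773 (1996); arXiv:cond-mat/9605038.

[7] L. S. Ramirez, P. M. Pasinetti, and A. J. Ramirez-Pastor, Phys. Rev. E **107**, 064106 (2023).

[8] F. Puthalath, D. Mandal, and S. Kundu, arXiv:2608.23905, Sec. I.

[9] J. M. Hammersley and D. J. A. Welsh, Quart. J. Math. **13**, 108 (1962); N. Madras and G. Slade, *The Self-Avoiding Walk* (Birkhäuser, Boston, 1993), Sec. 3.1.

[10] Z. Lu, arXiv:2612.12470, Theorem A.

[11] H. Kesten, J. Math. Phys. **4**, 960 (1963); Madras and Slade, Ref. [9], Chap. 7.

[12] H. Duminil-Copin, G. Kozma, and A. Yadin, Ann. Inst. H. Poincaré Probab. Stat. **50**, 315 (2014); arXiv:1110.3074, Proposition 3.

[13] P. Di Francesco, P. Zinn-Justin, and J.-B. Zuber, arXiv:math/0311220.

[14] J. M. Hammersley, Proc. Cambridge Philos. Soc. **57**, 516 (1961).

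[15] B. Berg and D. Foerster, Phys. Lett. B **106**, 323 (1981); C. Aragão de Carvalho, S. Caracciolo, and J. Fröhlich, Nucl. Phys. B **215**, 209 (1983).
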